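# Modularity of abelian surfaces by translation on a quadric

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of the modularity theorem of Boxer, Calegari, Gee and Pilloni for abelian surfaces over $\mathbf Q$. We keep their 2–3 switch and replace their classicality theorem. The new argument identifies the Sen operator in singular weight with the exterior derivative on a quadric threefold. It needs no higher Coleman theory, no higher Hida theory and no multiplicity one theorem.

## 1. Introduction

### 1.1. The main theorems

We reprove the following result [BCGP25, Theorem A].

**Theorem A.** *Let $A$ be an abelian surface over $\mathbf Q$ carrying a polarization whose degree is prime to $3$. Assume that:*

1. *$\bar\rho_{A,3}:G_{\mathbf Q}\to \mathrm{GSp}_4(\mathbf F_3)$ is onto.*
2. *$\bar\rho_{A,3}$ is unramified at $2$, and the characteristic polynomial of $\mathrm{Frob}_2$ differs from $(x^2\pm x+2)^2$.*
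3. *The reduction of $A$ at $3$ is good and ordinary, and its four Frobenius eigenvalues are distinct.*

*Then there is a cuspidal automorphic representation of $\mathrm{GSp}_4/\mathbf Q$ of weight $2$ whose transfer $\Pi$ to $\mathrm{GL}_4$ is cuspidal and satisfies $L(s,H^1(A))=L(s-\frac12,\Pi)$. In particular $L(s,H^1(A))$ is entire and has the expected functional equation.*

The shift by $\frac12$ appears because we take $\Pi$ unitary.

Potential modularity was proved in [BCGP21]. The lifting theorem there needs residual modularity in weight $2$, which is not available here. The only previous proof of Theorem A known to us is the original one, surveyed in [Gee25]. We use no result of [BCGP25] as an input. Our main new step is the following.

**Theorem B.** *Let $p$ be any prime and let $\rho:G_{\mathbf Q,S}\to\mathrm{GSp}_4(\mathcal O)$ have multiplier $\varepsilon^{-3}$. Assume that:*

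1. *$\bar\rho$ is absolutely irreducible, and $\rho$ has Zariski dense image and is pure outside $S$.*
2. *$\rho|_{G_{\mathbf Q_p}}$ has a Lagrangian subrepresentation $\chi_1\oplus\chi_2$, where $\chi_1\varepsilon$ and $\chi_2\varepsilon$ are distinct unramified characters.*
3. *$\rho$ occurs in the ordinary cohomology of the Siegel threefold (Definition 3.1.2).*

*Then $\rho$ is attached to a cuspidal representation of $\mathrm{GSp}_4/\mathbf Q$ of weight $2$ whose transfer to $\mathrm{GL}_4$ is cuspidal.*

### 1.2. The 2–3 switch

The outer strategy is that of [BCGP25]. One finds a Jacobian $B$ with $B[3]\cong A[3]$ whose mod $2$ representation is modular by known cases of Artin's conjecture. One then lifts at $2$ for $B$, and at $3$ for $A$.

We shorten this in two places. A single Taylor–Wiles argument on a unitary group serves for both primes. The local points needed to find $B$ are constructed by hand.

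For $p=2$, our Taylor–Wiles argument is essentially that of [BCGP25, §5], which adapts [Tho17]. We claim no novelty for that case, and we quote the standard patching formalism.

### 1.3. Classicality by translation

Pan [Pan22] discovered that the nilpotent part of the Sen operator measures the failure of classicality in weight one. Following him and [Pil24], the authors of [BCGP25] identify this operator for $\mathrm{GSp}_4$ with a Cousin map between higher Coleman theories.

We work instead with Betti cohomology whose coefficients are locally analytic sections of $\mathcal O(-1)$ on the Lagrangian Grassmannian. Tensoring with the five-dimensional representation turns these coefficients into $0$-forms and $1$-forms, and turns the Sen operator into $d$. Two elementary slope bounds dispose of the $2$-forms and $3$-forms.

Suppose that $\rho$ is not classical. The Poincaré lemma then makes $d$ an isomorphism, so the Sen operator has only Jordan blocks of size two for one of its eigenvalues. A dimension count along the Hida family contradicts this.

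Comparing line bundle twists with translation functors is classical; see [BG99]. Lan–Pan [LP26] and Pan [Pan26] use this comparison to prove vanishing theorems for completed cohomology. Qiu–Su [QS25] compute translations to the wall on Shimura curves. Combining a de Rham complex with slope bounds goes back to Coleman [Col96].

### 1.4. An outline of the paper

| Here | Content | Replaces, in [BCGP25] |
|---|---|---|
| §2 | The Sen operator as $d$ | Completed category $\mathcal O$, localization on Bruhat cells, and $p$-adic Eichler–Shimura theory (§§2–4) |
| §3 | The dimension count, and Theorem B | Patching for multiplicity one (§7) |
| §4 | One lifting theorem for $p=2,3$ | Two lifting theorems (§§5–6) |
| §5 | The switch, and Theorem A | §§8–9, including the computer calculations |

Both proofs rest on Rodríguez Camargo's Sen theory [RC], on Artin's conjecture over totally real fields, and on the rationality of a moduli space from [BCGP21]. We do not treat the variants of Theorem A with smaller mod $3$ image.

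### 1.5. The work of Arthur

We use Arthur's classification for $\mathrm{GSp}_4$ [Art04, GT19]. Our dependence on it, and through it on the twisted weighted fundamental lemma, is the same as that of [BCGP25].

### 1.6. Notation and conventions

Frobenius elements are geometric unless stated otherwise. The cyclotomic character $\varepsilon$ has Hodge–Tate weight $-1$. We write $\rho_{A,p}$ for $H^1(A_{\bar{\mathbf Q}},\mathbf Z_p)$. We fix a large finite extension $E\subset\mathbf C_p$ of $\mathbf Q_p$, with integers $\mathcal O$, uniformizer $\varpi$ and residue field $\mathbf F$.

Put $G=\mathrm{GSp}_4$ and $\mathfrak g=\mathrm{Lie}\,G$. Let $\mathbf T$ be the spherical Hecke algebra over $\mathcal O$ away from a finite set $S\ni p$. A representation $G_{\mathbf Q,S}\to G(R)$ with multiplier $\varepsilon^{-3}$ defines a map $\mathbf T\to R$. It sends the central operators to $1$, and the Hecke polynomial at $\ell$ to the characteristic polynomial of $\mathrm{Frob}_\ell$. For $\rho$ as in Theorem B, let $\mathfrak m$ be its kernel. This ideal is stable under transposition of double cosets.

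For an endomorphism $s$ of a complex $C$, let $C_{[s]}$ be the fibre of $C\to C[s^{-1}]$. This construction is exact and preserves vanishing below a given degree. If each $H^i(C)$ is the sum of a part where $s$ is nilpotent and a part where $s$ is invertible, then $H^i(C_{[s]})$ is the first part.

## 2. Sen theory and translation on the quadric

We set up the coefficients in §2.1 and their cohomology in §2.2. The slope bounds of §2.3 and the translation of §2.4 give two exact triangles. In §2.5 we prove that one of their terms vanishes below degree three.

### 2.1. The quadric

Let $V$ be the five-dimensional representation of $G$ with trivial central character. The Lagrangian Grassmannian $\mathrm{Fl}/\mathbf Q_p$ is the quadric of isotropic lines in $V$. The bundle $V\otimes\mathcal O$ has an equivariant filtration with graded pieces

$$\mathcal O(-1)\ \text{(sub)},\qquad \Omega^1(1),\qquad \mathcal O(1)\ \text{(quotient)}.\tag{2.1.1}$$

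Also $\Omega^2\cong\Omega^1(-1)$ and $\Omega^3\cong\mathcal O(-3)$.

For $x\in\mathrm{Fl}$, let $\mathfrak p_x$ be its stabilizer and $\mathfrak u_x$ the nilradical. Let $h_x\in(\mathfrak p_x\cap\mathfrak{sp}_4)/\mathfrak u_x$ be the central element acting by $1$ on $\mathfrak u_x$. At the point $z_0=\langle e_1,e_2\rangle$ we write $P$, $\mathfrak p=\mathfrak l\oplus\mathfrak n$ and $h$.

Call an $\mathcal O_{\mathrm{Fl}}$-module with a compatible $\mathfrak g$-action *horizontal* if the subbundle $\mathfrak u\subset\mathcal O\otimes\mathfrak g$ acts by zero. On such a module, $x\mapsto h_x$ defines a linear endomorphism $\theta$ commuting with $\mathfrak g$. It is $-k$ on $\mathcal O(k)$ and $1-k$ on $\Omega^1(k)$.

**Lemma 2.1.2.** *There is a monic quartic $\Psi\in Z(\mathfrak{sp}_4)[T]$ with $\Psi(\theta)=0$ on every horizontal module. On sections of $\mathcal O(k)$ and of $\Omega^1(k)$ its coefficients act by scalars, and its roots are respectively*
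$$\{-k,\,1,\,2,\,k+3\}\qquad\text{and}\qquad\{1-k,\,0,\,3,\,k+2\}.$$

*Proof.* Let $\Psi$ take the value $\prod\big(T-\frac32\pm\frac{a\pm b}2\big)$ at the infinitesimal character $(a,b)$. The centre acts on $U(\mathfrak g)/\mathfrak u_xU(\mathfrak g)$ through the Harish-Chandra map to $Z(\mathfrak p_x/\mathfrak u_x)$. In these coordinates $h_x=\frac32-\frac{a+b}2$, and $a-b$ is the rank on an irreducible bundle. So $\Psi(\theta)$ vanishes in every fibre of the locally free sheaf $(\mathcal O\otimes U(\mathfrak g))/(\mathfrak u)$, and the roots are as stated. ∎

Let $K_p$ be the upper triangular Iwahori subgroup, and put $t=\mathrm{diag}(p,p,1,1)$. The orbit $\mathcal B=K_pz_0\subset\mathrm{Fl}(\mathbf Q_p)$ is the ball $p\mathbf Z_p^3$ in the big cell.

For an equivariant bundle $\mathcal W$, let $\mathcal A(\mathcal W)$ be its space of locally analytic sections on $\mathcal B$. The monoid generated by $K_p$ and $t$ acts on it. The space $\mathcal A(k):=\mathcal A(\mathcal O(k))$ is a union of Banach spaces $\mathcal A_r(k)$ of fixed radius of analyticity. Their unit balls are $K_p$-stable, and

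$$(tf)(Z)=p^{-k}f(pZ).\tag{2.1.3}$$

Write $\mathcal C$ for the locally constant functions on $\mathcal B$. We have the equivariant de Rham complex

$$0\to\mathcal C\to\mathcal A(0)\xrightarrow{d}\mathcal A(\Omega^1)\to\mathcal A(\Omega^2)\to\mathcal A(\Omega^3)\to0.\tag{2.1.4}$$

It is exact, with a continuous homotopy that shrinks the radius. Hence it stays exact after completed tensor products.

Put $\mathcal J_s=\big((V\otimes\mathcal O)/\mathcal O(-1)\big)(s-1)$. Its sections are the $1$-forms on the cone over $\mathrm{Fl}$ that are homogeneous of degree $s$. Contraction $\iota$ with the Euler field gives an exact sequence
$$0\to\Omega^1(s)\to\mathcal J_s\xrightarrow{\iota}\mathcal O(s)\to0.$$
The exterior derivative $d:\mathcal A(s)\to\mathcal A(\mathcal J_s)$ satisfies $\iota d=s$.

**Lemma 2.1.5.** *The element $\Psi(3)$ acts on $\mathcal A(\mathcal J_0)$ as $-6\,d\iota$.*

*Proof.* For $s\ne0$ we have $\mathcal A(\mathcal J_s)=d\mathcal A(s)\oplus\mathcal A(\Omega^1(s))$. By Lemma 2.1.2, $\Psi(3)$ acts on the two summands by $-2s(s+3)$ and $0$. The operator $d\iota$ acts on them by $s$ and $0$. Thus $\Psi(3)=-2(s+3)\,d\iota$.

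In coordinates, both sides are differential operators with coefficients polynomial in $s$. So the identity also holds at $s=0$. ∎

### 2.2. Twisted cohomology

Fix a neat tame level $K^p$, hyperspecial outside $S$. Let $Y$ be the Siegel threefold of level $K^pK_p$, and $X$ a smooth projective toroidal compactification over $\mathbf C_p$. Let $X_\infty\to X$ be the tower of infinite level at $p$, and let $\omega$ be the determinant of the Hodge bundle.

**Theorem 2.2.1.**

1. ([Sch13, DLLZ23]) *For a finite $K_p$-module $M$ of $p$-power order, the map $R\Gamma(Y,M)\otimes\mathcal O_{\mathbf C_p}\to R\Gamma(X_{\text{prokét}},M\otimes\hat{\mathcal O}^+)$ is an almost isomorphism. The derived pushforward of $\hat{\mathcal O}$ to $X$ has cohomology sheaves $\Omega^b_X(\log)(-b)$.*
2. ([Sch15, PS16a]) *There is a Hodge–Tate period map $\pi:X_\infty\to\mathrm{Fl}$, compatible with the Galois action and with Hecke correspondences. It satisfies $\pi^*\mathcal O(-1)=\omega^{-1}\otimes\hat{\mathcal O}(1)$.*
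3. ([RC, §6.2 and Theorems 1.1.9, 1.1.10]) *The sheaf $\mathcal O^{\mathrm{la}}$ of locally analytic sections of $\hat{\mathcal O}$ on $X_\infty$ is horizontal. Write $\Theta$ for its endomorphism $\theta$. On a basis of affinoids, the following hold.*
   - *$\hat{\mathcal O}$ has no higher locally analytic vectors.*
   - *$\mathcal O^{\mathrm{la}}$ is a union of Banach spaces $N\hat\otimes_L\mathbf C_p$, with $L/\mathbf Q_p$ finite and $G_L$ acting analytically on $N$ through $\varepsilon$.*
   - *The derivative of this action, the Sen operator, is $-\Theta$ plus the action of a central element of $\mathfrak g$.*

Let $M$ be $\mathcal C$ or some $\mathcal A(\mathcal W)$, and let $\mathcal E$ be an equivariant bundle. The centre of $G$ always acts trivially on both. Define
$$\mathbf H(M,\mathcal E)=R\Gamma(X_{\text{prokét}},M\hat\otimes\pi^*\mathcal E)=R\Gamma\big(K_p,M\hat\otimes R\Gamma(X_\infty,\pi^*\mathcal E)\big),$$
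taking the colimit over the radius.

The bundle $\pi^*\mathcal E$ is locally trivialized by locally analytic sections. By part 3 and the comparison theorems of [RJRC22], we may therefore replace $R\Gamma(X_\infty,\pi^*\mathcal E)$ by $C_{\mathcal E}=R\Gamma(X_\infty,\mathcal O^{\mathrm{la}}\otimes\mathcal E)$. Lazard's comparison and Shapiro's lemma then give

$$\mathbf H^i(M,\mathcal E)=H^i(\mathfrak g,M\hat\otimes C_{\mathcal E})^{K_p},\qquad
\mathbf H^i(\mathcal A(\mathcal W),\mathcal E)=H^i(\mathfrak p,\mathcal W_{z_0}\otimes C_{\mathcal E})^{K_p\cap P}.\tag{2.2.2}$$

*The operator $\Theta$.* It acts on $\mathbf H(M,\mathcal E)$ through $\mathcal O^{\mathrm{la}}$. On the finite-dimensional Galois-stable subquotients met below, it is minus the usual Sen operator. Indeed, cocycles with values in the spaces $N$ span a dense space of cocycles, and the centre of $\mathfrak g$ acts trivially on cohomology.

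*Hecke operators.* The complex $\mathbf H(M,\mathcal E)$ does not depend on the cone decomposition. Its integral versions do not either, up to almost isomorphism. To see this, let $f$ be a refinement. On a toric chart with all roots extracted, the statement that $\mathcal O^+/p\to Rf_*\mathcal O^+/p$ is an almost isomorphism reduces to $Rg_*\mathcal O=\mathcal O$ for a toric modification $g$. Now apply the projection formula.

Pullback and trace therefore define actions of $\mathbf T$ and of $U=[K_ptK_p]$. These commute with each other and with $\Theta$. They are natural in $M$ and $\mathcal E$, and $\mathbf H$ is exact in both variables.

**Lemma 2.2.3.** *Suppose that $\mathcal E$ is horizontal with $\theta=c$. Then $\Psi(\Theta+c)=0$ on $\mathbf H^*(M,\mathcal E)$, where $Z(\mathfrak{sp}_4)$ acts through $M$.*

*Proof.* The sheaf $\mathcal O^{\mathrm{la}}\otimes\mathcal E$ is horizontal with $\theta=\Theta+c$, so Lemma 2.1.2 applies to it. By Wigner's lemma and (2.2.2), the actions of the centre through $M$ and through $C_{\mathcal E}$ differ by the antipode. The antipode is trivial on $Z(\mathfrak{sp}_4)$. ∎

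### 2.3. Two slope bounds

**Lemma 2.3.1.** *Let $\alpha\in\mathbf C_p$ have valuation $1$. Then $U-\alpha$ is invertible on $\mathbf H(\mathcal A(-2),\mathcal O)$ and on $\mathbf H(\mathcal A(-3),\mathcal O(-1))$.*

*Proof.* Give $\pi^*\mathcal O(-1)$ the lattice obtained by intersecting it with $V_{\mathbf Z_p}\otimes\hat{\mathcal O}^+$. This lattice is preserved by $K_p$ and by $pt$.

By (2.1.3), in both cases $p^{-2}t$ preserves the tensor product of the lattices at each radius. So $U=p^2U_0$, where $U_0$ acts on a derived $p$-complete integral complex of almost modules. The operator $1-(p^2/\alpha)U_0$ is invertible on that complex by the derived Nakayama lemma. ∎

### 2.4. Sen and the exterior derivative

For $\alpha$ as above, define
$$\Phi(M)=\mathbf H(M,\mathcal O(-1))_{[\Theta-2]},\qquad \Phi_\alpha(M)=\Phi(M)_{[U-\alpha]}.$$

**Proposition 2.4.1.**

1. *$H^i\Phi(\mathcal C)=\varinjlim_{K'}H^{i-3}(X_{K^pK'},\omega^2)$, for a decreasing sequence of open subgroups $K'\subset K_p$.*
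2. *There is an exact triangle*
$$\Phi(\mathcal A(\Omega^1))\xrightarrow{j}\mathbf H(\mathcal A(-1),\mathcal O)_{[\Theta-2]}\xrightarrow{\iota}\Phi(\mathcal A(0)).$$
*On the cohomology of the middle term, $\Theta-2$ equals $j\circ d\circ\iota$ up to an automorphism commuting with $\Theta$, $U$ and $\mathbf T$.*
3. *There is an exact triangle $\Phi_\alpha(\mathcal C)\to\Phi_\alpha(\mathcal A(0))\xrightarrow{d}\Phi_\alpha(\mathcal A(\Omega^1))$.*

*Proof.* (1) Write $\mathcal C$ as the union of the permutation modules on the sets $K_p/K'$. The Leray spectral sequence has terms $H^a(X_{K^pK'},\omega^{-1}\otimes\Omega^b(\log))(1-b)$, on which $\Theta=b-1$. Only $b=3$ contributes to $\Phi$, and $\Omega^3(\log)=\omega^3$.

(2) Let $k\in\{-1,-2\}$. The roots of $\Psi$ on $\mathcal A(k)$ are $1,1,2,2$. Lemma 2.2.3 gives the possible eigenvalues of $\Theta$ on $\mathbf H^*(\mathcal A(k),\mathcal E)$:

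| $\mathcal E$ | $\mathcal O(-2)$ | $\Omega^1$ or $\mathcal O(-1)$ | $\mathcal O$ |
|---|---|---|---|
| eigenvalues | $-1,\ 0$ | $0,\ 1$ | $1,\ 2$ |

In particular $\Phi(\mathcal A(-1))=\Phi(\mathcal A(-2))=0$.

Next, $\mathbf H(\mathcal A(k)\otimes V,\mathcal O(-1))=\mathbf H(\mathcal A(k),V\otimes\mathcal O(-1))$. Filtering the right side by (2.1.1) and using the table, we obtain

$$\Phi(\mathcal A(k)\otimes V)\cong\mathbf H(\mathcal A(k),\mathcal O)_{[\Theta-2]}.\tag{2.4.2}$$

For $k=-1$ we have $(\mathcal A(-1)\otimes V)/\mathcal A(-2)=\mathcal A(\mathcal J_0)$. So the left side of (2.4.2) is $\Phi(\mathcal A(\mathcal J_0))$, and this gives the triangle.

Write $\Psi(T)=\Psi(3)+(T-3)\Psi_1(T)$. Lemmas 2.1.5 and 2.2.3 give
$$(\Theta-2)\,\Psi_1(\Theta+1)=6\,j\,d\,\iota\quad\text{on }H^*\Phi(\mathcal A(\mathcal J_0)).$$
Modulo commuting nilpotent operators, $\Theta+1$ is $3$ and $\Psi_1(T)$ is $T(T-1)(T-2)$. So $\Psi_1(\Theta+1)$ is invertible.

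(3) The module $\mathcal A(-2)\otimes V$ has graded pieces $\mathcal A(\Omega^3)$, $\mathcal A(\Omega^2)$ and $\mathcal A(-1)$. The functor $\Phi_\alpha$ kills the whole module, by (2.4.2) and the first case of Lemma 2.3.1. It kills $\mathcal A(\Omega^3)=\mathcal A(-3)$ by the second case, and it kills $\mathcal A(-1)$. Hence it kills $\mathcal A(\Omega^2)$. Now apply $\Phi_\alpha$ to (2.1.4). ∎

### 2.5. Vanishing below degree three

**Proposition 2.5.1.** *We have $H^i\Phi(\mathcal A(0))=0$ for $i<3$.*

*Proof.* Put $\mathcal F=\mathcal O^{\mathrm{la}}\otimes\mathcal O(-1)$, so that $\theta-3=\Theta-2$ on $\mathcal F$. By (2.2.2), it suffices to prove the following for each $y\in X_\infty$: the fibre of $\theta-3$ on $R\Gamma(\mathfrak p,\mathcal F_y)$ lies in degrees $\ge3$.

*Case 1: $\pi(y)\neq z_0$.* Choose an affine open $\operatorname{Spec}R\subset\mathrm{Fl}\smallsetminus\{z_0\}$ containing the support of $\pi(y)$. The stalk $\mathcal F_y$ is a module over the ring $\mathcal D=(R\otimes U(\mathfrak g))/(\mathfrak u)$, in which $\theta$ is central. We have
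$$R\Gamma(\mathfrak p,\mathcal F_y)=\operatorname{Hom}_{\mathcal D}(\mathcal D\otimes\wedge^\bullet\mathfrak p,\mathcal F_y).$$

We claim that $\theta-3$ is a quasi-isomorphism on the bounded free complex $\mathcal D\otimes\wedge^\bullet\mathfrak p$. It is then a homotopy equivalence, and the fibre in question vanishes. Since $\mathcal D$ is flat over the noetherian ring $R$, we may check the claim at each geometric point $x$ of $\operatorname{Spec}R$.

At $x$ the complex computes $H_*(\mathfrak u_x,U(\mathfrak g)/U(\mathfrak g)\mathfrak p)$, with $\theta$ acting as $h_x$. Lift $h_x$ to a Cartan subalgebra of $\mathfrak p\cap\mathfrak p_x$. The Poincaré–Birkhoff–Witt filtration reduces this homology to that of a Koszul complex, namely
$$\wedge^\bullet(\mathfrak u_x\cap\mathfrak p)\otimes\operatorname{Sym}\big(\mathfrak g/(\mathfrak p+\mathfrak u_x)\big).$$
The weights of $h_x$ are $1$ on $\mathfrak u_x$ and are $\le0$ on $\mathfrak g/\mathfrak u_x$. As $x\ne z_0$, we have $\dim(\mathfrak u_x\cap\mathfrak p)\le2$. So the weight $3$ does not occur, and the claim follows.

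*Case 2: $\pi(y)=z_0$.* Let $x_1,x_2,x_3$ be linear coordinates on the big cell. Let $\partial_1,\partial_2,\partial_3\in\mathfrak g$ be the dual translations, and put $D=\sum x_i\partial_i$. Then $\theta=h-D$.

For each integer $n\ge1$, the operator $D+n$ is bijective on $\mathcal F_y$. Its inverse is the Newton series
$$\sum_{m\ge0}\frac{(-1)^m(n-1)!}{(m+1)\cdots(m+n)}\binom Dm,\qquad \binom Dm=\sum_{|I|=m}\frac{x^I\partial^I}{I!}.$$
To check convergence, let $f$ be analytic for the congruence subgroup of level $p^r$. Then $\|\partial^If/I!\|\le|p|^{-r|I|}\|f\|$. Shrink the neighbourhood of $y$ to $|x_i|\le|p|^s$, with $s>r$. There the $x_i$ have analytic norm at most $|p|^s$ for the subgroup of level $p^s$. So $\binom Dm f$ decays geometrically, while the coefficients grow at most polynomially.

On $\operatorname{Hom}(\wedge^b\mathfrak n,\mathcal F_y)$, the operator $h-(\theta-3)$ equals $D+3-b$. It is therefore bijective for $b\le2$, and its fibre on $R\Gamma(\mathfrak n,\mathcal F_y)$ lies in degrees $\ge3$. Apply $R\Gamma(\mathfrak l,-)$, on which $h$ is null-homotopic. ∎

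## 3. A classicality theorem

We recall ordinary cohomology in §3.1 and study its Galois action in §3.2. Theorem B is proved in §3.3. Throughout, $\rho$ satisfies hypotheses 1 and 2 of that theorem.

### 3.1. Ordinary cohomology

Let $K(n)\subset K_p$ be the stabilizer of $z_0$ modulo $p^n$. It acts on the line $z_0\subset V$ modulo $p^n$ through a character $a$. We set $a(t)=1$.

Put $\Lambda=\mathcal O[[\mathbf Z_p^\times/\text{torsion}]]$, and let $\kappa:\mathbf Z_p^\times\to\Lambda^\times$ be $x\mapsto x^{-1}[x]$. We also write $\kappa$ for $\kappa\circ\varepsilon$. For $k\equiv-1\pmod{2(p-1)}$, let $\mathfrak q_k$ be the prime where $\kappa(x)=x^k$. We only use such $k$.

For a finite quotient $R$ of $\Lambda$ and $n\gg0$, consider $H^i(Y_{K^pK(n)},R(\kappa^{-1}\circ a))$. Let $U'$ be the Hecke operator of $t$, and take the part on which $U'$ is invertible. Passing to the limit over quotients of $\Lambda$, or of $\Lambda/\mathfrak q_k$, defines $H^i_\Lambda$ and $H^i_k$. These carry commuting actions of $\mathbf T$, $U'$ and $G_{\mathbf Q}$.

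The following lemma is Hida's.

**Lemma 3.1.1.**

1. *$H^i_\Lambda$ is finite over $\Lambda$, and there are exact sequences $0\to H^i_\Lambda/\mathfrak q_k\to H^i_k\to H^{i+1}_\Lambda[\mathfrak q_k]\to0$.*
2. *For $k\ge0$, put $V_k=H^0(\mathrm{Fl},\mathcal O(k))\otimes E$. Then $H^i_k[1/p]$ is the part of $H^i(Y,V_k)$ on which $U'=p^kU$ has unit eigenvalues.*
3. *For a unit $u$, the group $H^i(\mathbf H(\mathcal A(-1),\mathcal O)_{[U-pu]})$ is the generalized $u$-eigenspace of $U'$ on $H^i_{-1}\otimes_{\mathcal O}\mathbf C_p$. It is a direct summand of $\mathbf H^i(\mathcal A(-1),\mathcal O)$.*

*Proof.* We have $K(n+1)tK(n+1)=K(n)tK(n+1)$. So ordinary parts do not depend on $n$, and for finite coefficients they are finite. Part 1 follows from the long exact sequence and Nakayama's lemma.

Let $M$ be the unit ball of $\mathcal A_r(k)\otimes E$, or its intersection with $V_k$. Let $t$ act on $M$ by $p^kt$. For $n\gg0$, evaluation at $z_0$ is a surjection $M/p^m\to(\mathcal O/p^m)(a^{-k})$, equivariant for $K(n)$ and $t$. By (2.1.3), a power of $t$ kills its kernel.

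So evaluation identifies the ordinary parts, and $U'$ is nilpotent on a complement. Passing to the limit gives part 2. Together with Theorem 2.2.1(1), it gives part 3. ∎

**Definition 3.1.2.** We say that $\rho$ *occurs in ordinary cohomology* if, for some $K^p$, the ideal $\mathfrak m$ lies in the support of $H^3_\Lambda/\mathfrak q_{-1}$.

We use three known facts.

**(F1)** For $\ell\notin S$, $\mathrm{Frob}_\ell$ satisfies the Hecke polynomial on the groups above [FC90, VII.4.2; LS18]. Conventions differ by a transposition, which is trivial modulo $\mathfrak m$.

**(F2)** After localizing at $(\mathfrak m,\varpi)$, compactly supported and usual cohomology agree. Indeed, the Hecke eigenvalues on the Borel–Serre boundary come from Levi subgroups, as in [NT16, §§3–4]. These are products of copies of $\mathrm{GL}_1$ and $\mathrm{GL}_2$, so they give reducible residual representations.

**(F3)** Let $\sigma$ be a cuspidal representation of $G$ with trivial central character and cuspidal transfer, contributing to $H^3(Y,V_k)$. Every Galois constituent of its isotypic part is the four-dimensional representation $\rho_\sigma$ [Wei05]. This has Hodge–Tate weights $-k,1,2,k+3$, and satisfies local-global compatibility at all primes [Mok14, §3; BCGP21, §2.7].

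### 3.2. The Galois action

For a unit $u$, let $W^i_u\subset H^i_{-1}[1/p]$ be the generalized eigenspace of $(\mathfrak m,U'-u)$.

**Lemma 3.2.1.** *Every irreducible Galois constituent $\tau$ of $W_u^i$ is isomorphic to $\rho$.*

*Proof.* By (F1) and Chebotarev's theorem, the characteristic polynomial of $\rho(g)$ kills $\tau(g)$. This identity extends to the Zariski closure $H$ of the image of $\rho\oplus\tau$.

The kernel of $H\to\mathrm{GSp}_4$ is normal and acts unipotently on $\tau$, so it acts trivially. Thus $\tau$ is an irreducible algebraic representation of $\mathrm{GSp}_4$ whose weights are weights of the standard representation. It is therefore the standard representation. ∎

**Lemma 3.2.2.** *If $W^i_u=0$ for all $u$ and all $i<3$, then $W^i_u=0$ for all $u$ and all $i>3$.*

*Proof.* Choose $T\in\mathbf T\smallsetminus\mathfrak m$ that kills $H^i_{-1}$ for $i\le2$ and kills the torsion of $H^3_{-1}$. Then $T^2$ kills ordinary cohomology modulo $p^n$ in degrees $\le2$, for every $n$.

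The block matrix $\left(\begin{smallmatrix}0&1\\-p^n&0\end{smallmatrix}\right)$ normalizes $K(n)$, inverts $a$, and conjugates $t$ to $pt^{-1}$. Combined with Poincaré duality, this shows that the transpose of $T^2$ kills compactly supported ordinary cohomology modulo $p^n$ in degrees $\ge4$. That transpose is not in $\mathfrak m$, so (F2) finishes the proof. ∎

The next lemma takes the place of multiplicity one.

**Lemma 3.2.3.** *Suppose that $W=W^3_u$ is nonzero and that $W^i_u=0$ for $i\ne3$. Then $(W\otimes\varepsilon^2)|_{G_{\mathbf Q_p}}$ has an unramified quotient of dimension greater than $\frac14\dim W$.*

*Proof.* Put $H=H^3_\Lambda$, and let $H'=(H\otimes\kappa\varepsilon^3)_{I_p}$ be the inertia coinvariants. A subscript $x$ denotes completion at the characteristic zero point $x=(\mathfrak m,U'-u,\mathfrak q_{-1})$. By Lemma 3.1.1(1), $H_x$ is free over the completion of $\Lambda$ at $\mathfrak q_{-1}$, and $H_x/\mathfrak q_{-1}=W$.

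Consider an irreducible component of the support of $H$ through $x$. It has infinitely many points $y$ of weight $k\ge1$. For almost all of them, the generalized $y$-eigenspace of $(H/\mathfrak q_k)[1/p]$ equals the generalized $y$-eigenspace $N_y$ of $H^3(Y,V_k)$.

The central operators have finite order, so they are trivial along the component. Since $\bar\rho$ is irreducible, (F2) and Arthur's classification show that (F3) applies to $N_y$. So all constituents of $N_y$ equal a single $\rho_y$.

The level at $p$ is Iwahori. Hence $\rho_y$ is semistable, and $U(y)$ is one of its Frobenius eigenvalues. By duality so is $p^3/U(y)$. This has slope $k+3$, which is the largest Hodge–Tate weight.

The representation $N_y$ is de Rham, since it comes from geometry. Its constituents are semistable, so it is semistable. By weak admissibility, the slope $k+3$ quotient of $D_{\mathrm{st}}(N_y)$ comes from a quotient of $N_y$. Consequently $(N_y\otimes\varepsilon^{k+3})_{I_p}$ has dimension $\frac14\dim N_y$, and its only Frobenius eigenvalue is $U'(y)^{-1}$.

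These points are Zariski dense in every component through $x$. So $H'_x$ has a quarter of the rank of $H_x$, and $U'\mathrm{Frob}_p-1$ is nilpotent on $H'_x/\text{torsion}$. Reducing modulo $\mathfrak q_{-1}$ gives an unramified quotient $W'$ of $W\otimes\varepsilon^2$. It has dimension $\frac14\dim W$, and its only Frobenius eigenvalue is $u^{-1}$.

By Lemma 3.2.1, $W$ surjects onto $\rho$. By hypothesis 2, $\rho\otimes\varepsilon^2$ has two distinct unramified characters as local quotients. One of them, say $\chi$, has $\chi(\mathrm{Frob}_p)\ne u^{-1}$. Then $W'$ and $\chi$ have no constituent in common, so $W\otimes\varepsilon^2$ surjects onto $W'\oplus\chi$. ∎

### 3.3. Proof of Theorem B

*Step 1: $\mathfrak m$ occurs in some $H^i(X_{K^pK'},\omega^2)$.* Suppose that it does not. For a unit $u$, put
$$F^i=H^i\big(\Phi_{pu}(\mathcal A(0))\big)_{\mathfrak m}.$$
By parts 1 and 3 of Proposition 2.4.1, $d$ identifies $F^i$ with $H^i(\Phi_{pu}(\mathcal A(\Omega^1)))_{\mathfrak m}$.

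Let $Z^i$ be the generalized $2$-eigenspace of $\Theta$ on $W^i_u\otimes_E\mathbf C_p$. The weights of $\rho$ are $1,1,2,2$, so $\dim Z^i=\frac12\dim W^i_u$ by Lemma 3.2.1. Proposition 2.4.1(2) and Lemma 3.1.1(3) give an exact sequence
$$\cdots\to F^i\to Z^i\to F^i\to F^{i+1}\to\cdots.$$

By Proposition 2.5.1, $F^i=0$ for $i<3$. Hence $W^i_u=0$ for $i<3$, and this holds for every $u$. By Lemma 3.2.2, $W^i_u=0$ for all $i\ne3$.

Choose $u$ with $W=W^3_u\neq0$, using hypothesis 3. The $F^i$ vanish for large $i$. In the highest degree where $F^i\ne0$, the map $Z^i\to F^i$ is onto, so that degree is $3$. We obtain
$$0\to F^3\to Z^3\to F^3\to0.$$

By Proposition 2.4.1(2), the kernel and the image of $\Theta-2$ on $Z^3$ both equal the submodule $F^3$. So the cokernel of $\Theta-2$ on $W\otimes\mathbf C_p$ has dimension exactly $\frac14\dim W$. But the Sen operator vanishes on unramified representations. This contradicts Lemma 3.2.3.

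*Step 2: the automorphic representation.* By Su's theorem [Su18], coherent cohomology of canonical extensions is the relative Lie algebra cohomology of the space of automorphic forms. So $\mathfrak m$ belongs to an automorphic representation $\sigma$ of $G$. Its central character is trivial, and by Casselman–Osborne its infinitesimal character is that of weight $2$.

There is an isobaric representation $\Pi=\boxplus\Pi_j$ of $\mathrm{GL}_4$ with the same Satake parameters and with infinitesimal character $(\frac12,\frac12,-\frac12,-\frac12)$. It comes from Arthur's classification if $\sigma$ is cuspidal, and from the cuspidal support of $\sigma$ otherwise.

Purity makes each $\Pi_j$ unitary, so the entries of its infinitesimal character sum to zero. If $\Pi$ were not cuspidal, it would be a sum of two representations attached to elliptic newforms of weight $2$. Then $\rho$ would be reducible. So $\Pi$ and $\sigma$ are cuspidal.

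By Clozel's purity lemma, the parameter of $\Pi_\infty$ is twice that of the weight $2$ discrete series of $\mathrm{GL}_2(\mathbf R)$. Arthur's multiplicity formula lets us take $\sigma_\infty$ to be the holomorphic limit of discrete series of weight $2$. ∎

**Corollary 3.3.1.** *Suppose that $\rho=\rho_{B,p}\otimes\varepsilon^{-1}$ for an abelian surface $B/\mathbf Q$. Then $\Pi\otimes|\det|^{-1/2}$ matches $H^1(B)$ at every prime $\ell$.*

*Proof.* Use a coefficient prime different from $\ell$. The two Weil–Deligne representations have the same semisimplification [Mok14, §4]. Both correspond to generic representations of $\mathrm{GL}_4(\mathbf Q_\ell)$: one because $\Pi$ is cuspidal, the other because $H^1(B)$ is pure at $\ell$. A generic representation is determined by its supercuspidal support. ∎

## 4. An ordinary lifting theorem for $p=2$ and $p=3$

This section verifies hypothesis 3 of Theorem B. We place $\rho$ in a family in §4.2. In §§4.3–4.5 we prove that the family is finite over $\Lambda$ and that its regular points are automorphic.

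### 4.1. Statement

Identify $\mathrm{Sp}_4(\mathbf F_2)$ with $S_6$ through its action on the six odd quadratic forms refining the symplectic form. The stabilizer $S_5$ of one of them acts on $\mathbf F_2^4$ as it does on the even-weight vectors of $\mathbf F_2^5$.

**Theorem 4.1.1.** *Let $\rho$ satisfy hypotheses 1 and 2 of Theorem B. Assume one of the following.*

- *$p=3$, $\bar\rho$ has image $\mathrm{GSp}_4(\mathbf F_3)$, and $F_1^+=\mathbf Q$.*
- *$p=2$, $\bar\rho$ has image $S_5$, complex conjugation has cycle type $(2,2)$, and $F_1^+$ is a solvable totally real field with $\bar\rho(G_{F_1^+})=A_5$.*

*Assume also that $\bar\rho|_{G_{F_1^+}}$ comes from an ordinary, self-dual, regular algebraic cuspidal representation $\Pi_1$ of $\mathrm{GL}_4/F_1^+$ of parallel weight. Then, after enlarging $S$, $\rho$ occurs in ordinary cohomology.*

We enlarge $S$ to contain $2$, $3$ and the primes below the ramification of $\Pi_1$.

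### 4.2. A family through $\rho$

**Lemma 4.2.1.** *There are a complete local noetherian $\Lambda$-algebra $\mathbf I$ and a representation $\rho_{\mathbf I}:G_{\mathbf Q,S}\to G(\mathbf I)$ with multiplier $\varepsilon^{-3}$, such that:*

1. *$\mathbf I$ is a domain, topologically generated over $\Lambda$ by traces, and $\dim\mathbf I[1/p]\ge1$.*
2. *$\rho$ is a specialization of $\rho_{\mathbf I}$ above $\mathfrak q_{-1}$.*
3. *At every geometric point of $\operatorname{Spec}\mathbf I$, the group $G_{\mathbf Q_p}$ preserves a full flag with inertial characters $\kappa,\varepsilon^{-1},\varepsilon^{-2},\kappa^{-1}\varepsilon^{-3}$.*

*Proof.* Let $R$ be the universal symplectic deformation ring with this multiplier. By Schur's lemma it is a quotient of the $\mathrm{GL}_4$ deformation ring, so it is generated by traces. Let $\mathcal Z$ be the projective scheme over $R\hat\otimes\Lambda$ of symplectic flags as in part 3. It has two points above $(\rho,\mathfrak q_{-1})$. Fix one, with Borel subalgebra $\mathfrak b\subset\mathfrak{sp}_4$.

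Characteristic zero deformations of $\rho$ together with its flag are governed by the fibre of
$$R\Gamma(G_{\mathbf Q,S},\mathfrak{sp}_4)\to R\Gamma(G_{\mathbf Q_p},\mathfrak{sp}_4/\mathfrak b).$$
The two terms have Euler characteristics $-6$ and $-4$. The fibre has $H^0=0$.

It also has $H^3=0$. Indeed, the inertial characters of $\mathfrak{sp}_4/\mathfrak b$ are $1$ and $\varepsilon^{-1}$, so $H^2(G_{\mathbf Q_p},\mathfrak{sp}_4/\mathfrak b)=0$ by local duality.

Hence $h^1-h^2=2$, and the deformation space has dimension at least $2$. Fixing the second inertial character imposes one equation. So $\mathcal Z[1/p]$ has a component of positive dimension through our point. The projection is quasi-finite there. Let $\operatorname{Spec}\mathbf I$ be the image of the closure of this component. ∎

### 4.3. The residual images

Put $\Gamma=\mathrm{Sp}_4(\mathbf F_3)$ if $p=3$, and $\Gamma=A_5$ if $p=2$.

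**Lemma 4.3.1.**

1. *The semisimple elements of $\Gamma$ span $M_4(\mathbf F)$.*
2. *If $p=2$, then $M_4(\mathbf F)$ is a projective $\Gamma$-module. If $p=3$, then $H^1(\Gamma,\mathfrak{sp}_4)=0$.*
3. *If $p=2$ and $c=(12)(34)$, the symmetric form $\langle x,cy\rangle$ is not alternating.*

*Proof.* Let $p=3$. The $2$-group $Q_8\wr C_2\subset\Gamma$ acts absolutely irreducibly, which gives part 1. The vanishing of $H^1$ is part of the statement that $\Gamma$ is enormous [BCGP21, §7.5].

Let $p=2$. The module $\mathbf F^4$ has defect zero, so it is absolutely irreducible and projective. This gives part 2.

For part 1, suppose that $\operatorname{tr}(X\gamma)=0$ for all $\gamma$ of odd order. Given an involution $g$, choose a subgroup $C$ of order $5$ that $g$ does not normalize. Then $g$ is the only involution in $gC$, since two of them would generate a dihedral group containing $C$. The sum of the elements of $C$ acts as zero on $\mathbf F^4$. Hence $\operatorname{tr}(Xg)=0$, and $X=0$ by Burnside's theorem.

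For part 3, take $x=y=e_1+e_5$. ∎

### 4.4. Patching on a unitary group

**Base change.** Choose a solvable totally real extension $F^+/F_1^+$, linearly disjoint from $F_1^+(\bar\rho,\sqrt{-1},\zeta_{p^\infty})$. Put $F=F^+(\sqrt{-1})$ and $m=[F^+:\mathbf Q]$.

Let $p^b$ bound the order of the $p$-power torsion elements of $\mathrm{GL}_4(F)$. By linear disjointness, we can fix $b$ before choosing $F^+$. Let $T$ be the set of places of $F^+$ above $S$. Prescribing completions [CHT08, Lemma 4.1.2], we arrange that:

- Each $v\in T$ splits in $F$, the representation $\bar\rho$ is trivial at $v$, and the base change of $\Pi_1$ has Iwahori-fixed vectors at $v$.
- For $v\mid p$, we have $[F_v:\mathbf Q_p]>7$ and $\zeta_{2p}\in F_v$. In particular $\varepsilon$ is trivial on the image of $\mu(F_v)$ under the Artin map.
- For $v\in T$ not above $p$, $\rho_{\mathbf I}$ is unipotently ramified at $v$, and $q_v\equiv1\pmod{p^{b+2}}$.

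Then $F/F^+$ is unramified at all finite places. Let $\Lambda_F$ be the completed group algebra over $\mathcal O$ of $\prod_{v\mid p}(\mathcal O_{F_v}^\times/\mu(F_v))^4$. It is a power series ring in $4m$ variables.

**Deformation rings.** The restriction to $G_F$ of a symplectic representation of $G_{F^+}$ extends to a homomorphism from $G_{F^+}$ to the group $\mathcal G_4$ of [CHT08, §2.1], with the same multiplier. Let $\bar r$ be this extension for $\bar\rho$. An element $g\notin G_F$ acts on $\mathrm{ad}=M_4(\mathbf F)$ by
$$X\mapsto-\bar\rho(g)X^\dagger\bar\rho(g)^{-1},$$
where $\dagger$ is the symplectic adjoint.

For each $v\in T$ not above $p$, choose four distinct characters $\chi_{v,i}$ of $k(v)^\times(p)/\mu_{p^b}$. Let $*$ denote either this collection $\chi$ or the trivial collection $1$.

We deform $\bar r$ with multiplier $\varepsilon^{-3}$, unramified outside $T$. At $v\mid p$ we impose the ordinary condition over $\Lambda_F$. At the other $v\in T$ we require inertia to have the characteristic polynomial prescribed by $*$. Let $R_*$ be the universal ring, with equivalence defined as in [Tho17, §2]. Let $R_*^{\rm loc}$ be the completed tensor product of the local lifting rings.

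These local rings have the following properties [Tho15, Proposition 3.14; Tay08, Proposition 3.1; Tho12, Proposition 3.16; BGHT11, Lemma 3.3].

- Both $R_*^{\rm loc}$ are equidimensional of dimension $1+16|T|+10m$, with generic points of characteristic zero. They agree modulo $\varpi$.
- $\operatorname{Spec}R^{\rm loc}_\chi$ is irreducible.
- Each generic point of $\operatorname{Spec}R^{\rm loc}_1/\varpi$ lies on a unique component of $\operatorname{Spec}R_1^{\rm loc}$.

The proofs of these local statements do not need $p$ to be odd. For $v\mid p=2$, the Demushkin presentation has its usual form because $\sqrt{-1}\in F_v$.

**Taylor–Wiles primes.** Such a prime of level $N$ is a place $v\notin T$ that splits completely in $F(\zeta_{p^N})$, with $\bar\rho(\mathrm{Frob}_v)$ semisimple, together with an eigenprojector $e_v$ of $\bar\rho(\mathrm{Frob}_v)$.

Following [Tho12, §4], we allow inertia at $v$ to act by a scalar on the corresponding summand and trivially on its complement. This condition has tangent space of dimension $h^0(F_v^+,\mathrm{ad})+1$. Its annihilator consists of the unramified classes $\psi$ with $\operatorname{tr}(e_v\psi(\mathrm{Frob}_v))=0$.

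**Lemma 4.4.1.** *There is an integer $q$ with the following property. For every $N$ there is a set $Q$ of $q$ Taylor–Wiles primes of level $N$ such that the $T$-framed deformation ring allowing ramification at $Q$ is generated over $R_*^{\rm loc}$ by $q-6m$ elements.*

*Proof.* At a real place, the cocycles with values in $\mathrm{ad}$ correspond to symmetric matrices. So $h^1-h^0=10-16$ there, in any characteristic. By the Greenberg–Wiles formula, the number of generators is
$$\dim\mathrm{Sel}_Q^\perp-h^0(G_{F^+},\mathrm{ad}(1))+|Q|-6m.$$
Here $\mathrm{Sel}^\perp_Q\subset H^1(G_{F^+,T},\mathrm{ad}(1))$ consists of the classes that are trivial at infinity and satisfy the trace conditions at $Q$.

Put $L=F(\bar\rho,\zeta_{p^N})$. Suppose that a class $\psi$ has $\psi(\tau)\ne0$ for some $\tau\in G_L$. By Lemma 4.3.1(1), there is an eigenprojector $e$ of a semisimple $\gamma\in\Gamma$ with $\operatorname{tr}(e\psi(\tau))\ne0$. Lift $\gamma$ to $\sigma\in G_{F(\zeta_{p^N})}$. Then $\operatorname{tr}(e\psi(\cdot))$ is nonzero at $\sigma$ or at $\tau\sigma$.

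Chebotarev's theorem therefore gives a Taylor–Wiles prime that excludes $\psi$. A number of primes bounded independently of $N$ achieves
$$\mathrm{Sel}^\perp_Q\subset H^1(\mathrm{Gal}(L/F^+),\mathrm{ad}(1)).$$
We add further primes to make $|Q|$ constant.

*Suppose that $p=3$.* Write $\mathrm{ad}=\mathfrak{sp}_4\oplus\mathfrak s$, where $\mathfrak s$ is the space of self-adjoint matrices. Inflation-restriction for the normal subgroup $\Gamma$ shows that $\mathfrak{sp}_4(1)$ has no $H^1$. The group $\mathrm{Gal}(L/F^+)$ has a central factor $\mathrm{Gal}(F/F^+)$, which acts on $\mathfrak s(1)$ by $-1$. So $\mathfrak s(1)$ has no $H^1$ either, and $\mathrm{Sel}^\perp_Q=0$.

*Suppose that $p=2$.* By projectivity, the $H^1$ above equals $\operatorname{Hom}(\mathrm{Gal}(F(\zeta_{2^N})/F^+),\mathbf F)$, with values in the scalars.

Suppose that such a homomorphism is nonzero on complex conjugation $c$ but has trivial class at infinity. Then $1=X+X^*$ for some $X$, where the adjoint is taken for the form $\langle x,cy\rangle$. That form would then be alternating, contrary to Lemma 4.3.1(3).

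So classes in $\mathrm{Sel}_Q^\perp$ factor through the Galois group of the maximal totally real subfield of $F(\zeta_{2^N})$. This group is cyclic. Hence $\dim\mathrm{Sel}^\perp_Q\le1=h^0(G_{F^+},\mathrm{ad}(1))$. ∎

**Remark 4.4.2.** As noted in [BCGP25, §6.4], $\mathrm{Sp}_4(\mathbf F_3)$ is not adequate in $\mathrm{GL}_4$. The offending class lies in $H^1(\Gamma,\mathfrak s)$. The sign by which $\mathrm{Gal}(F/F^+)$ acts keeps it out of the dual Selmer group.

**Proposition 4.4.3.** *The ring $R_1$ is finite over $\Lambda_F$. Its characteristic zero points of dominant algebraic weight are automorphic.*

*Proof.* Let $\mathbf U/F^+$ be the unitary group of rank $4$ for $F/F^+$ that is compact at infinity and quasi-split at all finite places. We use Iwahori level at $T$, arbitrarily deep at $p$. At $Q$ we use the parahoric level attached to $e_v$, and elsewhere we use hyperspecial level.

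Put $\Delta_Q=\prod_{v\in Q}k(v)^\times(p)/\mu_{p^b}$. Let $R$ be a finite quotient of $\Lambda_F[\Delta_Q]$. Consider the $R$-valued functions on $\mathbf U(F^+)\backslash\mathbf U(\mathbf A_{F^+}^\infty)$ that transform by the universal character at $p$ and at $Q$, and by $*$ at the other places of $T$.

This character is trivial on all the finite isotropy groups. At $p$ this holds for deep level because we divided by torsion. At the other places it holds because we divided by $\mu_{p^b}$. The space of functions is therefore free over $R$, and its formation commutes with base change. This way of avoiding an auxiliary place comes from [KW09].

Take ordinary parts, pass to the limit over $R$, and localize at $\bar r$ and at the chosen eigenvalues at $Q$. We obtain finite free $\Lambda_F[\Delta_Q]$-modules $M_{*,Q}$, with $M_{\chi,Q}/\varpi=M_{1,Q}/\varpi$. They have the following standard properties.

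- Their specializations at dominant weights are spaces of classical ordinary forms [Ger19, §2].
- The deformation rings act on them, compatibly with $\Lambda_F[\Delta_Q]$ [Ger19, §§2–3; Tho12, Proposition 5.12]. For $p=2$, the Hecke-algebra-valued representation is constructed using [Tho17, Lemma 2.4].
- The $\Delta_Q$-coinvariants of $M_{*,Q}$ are isomorphic to $M_*:=M_{*,\emptyset}$ [Tho12, Proposition 5.9; Tho17, §4].
- $M_1\ne0$, because the base change of $\Pi_1$ descends to $\mathbf U$ [Lab11].

Patch these modules along the sets of Lemma 4.4.1, as in [Tay08, §4]. This gives modules $M_{*,\infty}$ over $R_{*,\infty}=R_*^{\rm loc}[[y_1,\dots,y_{q-6m}]]$, which agree modulo $\varpi$. They are finite free over a power series ring $S_\infty$ over $\Lambda_F$ in $q+16|T|$ variables. Killing these variables recovers $M_*$. We have
$$\dim S_\infty=1+4m+q+16|T|=\dim R_{*,\infty}.$$

So the support of each $M_{*,\infty}$ is a nonempty union of irreducible components. For $*=\chi$ it is everything, by irreducibility. Hence $M_{1,\infty}/\varpi$ has full support. By the third property of the local rings, $M_{1,\infty}$ has full support too.

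Therefore $M_1$ has full support over $R_1$, and both assertions follow. ∎

### 4.5. Proof of Theorem 4.1.1

The restriction of $\rho_{\mathbf I}$ defines a map $R_1\to\mathbf I$, compatible with a map $\Lambda_F\to\Lambda$. By Proposition 4.4.3, the image of $R_1$ in $\mathbf I/\mathfrak m_\Lambda\mathbf I$ is finite. So $\rho_{\mathbf I}$ has finite image modulo $\mathfrak m_\Lambda$.

Its traces are then algebraic over $\mathbf F$, and they generate $\mathbf I/\mathfrak m_\Lambda\mathbf I$. This ring is therefore artinian, so $\mathbf I$ is finite over $\Lambda$. Since $\dim\mathbf I[1/p]\ge1$, the points $y$ of weight $k\geq1$ are Zariski dense in $\operatorname{Spec}\mathbf I$.

For each such $y$, the representation $\rho_y|_{G_F}$ is automorphic by Proposition 4.4.3. By solvable descent [BGGT14, Lemma 2.2.2], $\rho_y$ comes from a self-dual cuspidal representation of $\mathrm{GL}_4/\mathbf Q$. Its archimedean parameter is a sum of two distinct irreducible symplectic representations, so it is not orthogonal. It therefore descends to a cuspidal representation $\sigma_y$ of $G$ with trivial central character. We take $\sigma_y$ generic.

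At $\ell\ne p$, the conductor of $\rho_y$ is bounded in terms of $\bar\rho$. By the theory of paramodular newforms [RS07], a single $K^p$ works for all $y$.

At $p$, the representation $\rho_y$ is semistable with slopes $-k,1,2,k+3$. Monodromy can only link the middle two slopes. So $\sigma_{y,p}$ is irreducibly induced from an Iwahori-spherical representation of the Siegel Levi; it has type I or IIa in [RS07]. Its Jacquet module gives an Iwahori-fixed eigenvector of $U$ of slope $-k$.

By Lemma 3.1.1, almost all $y$ therefore lie in the support of $H^3_\Lambda$ over $\mathbf T\otimes\Lambda$. The support is closed, so it contains $(\mathfrak m,\mathfrak q_{-1})$. Nakayama's lemma finishes the proof. ∎

## 5. Local geometry and the 2–3 switch

Let $A$ be as in Theorem A. We construct local points on a moduli space in §§5.2–5.3, and carry out the switch in §5.4.

### 5.1. The moduli space

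Let $\mathcal P/\mathbf Q$ classify principally polarized abelian surfaces $B$ with a symplectic isomorphism $B[3]\cong A[3]$ and an odd theta characteristic. The latter is an odd quadratic form on $B[2]$ refining the Weil pairing. The variety $\mathcal P$ is smooth and rational [BCGP21, Theorem 10.2.3].

An elliptic curve has one odd form, and its three even forms correspond to its points of order $2$. So a product of two elliptic curves has a rational odd theta characteristic as soon as one factor has a rational point of order $2$.

### 5.2. Locally at 2

**Lemma 5.2.1.** *There is a point $B\in\mathcal P(\mathbf Q_2)$ with semistable ordinary reduction whose two unit Frobenius eigenvalues are distinct.*

*Proof.* Let $g$ be the arithmetic Frobenius on $A[3]$. It has multiplier $-1$, so its conjugacy classes under $\mathrm{Sp}_4(\mathbf F_3)$ and $\mathrm{GSp}_4(\mathbf F_3)$ coincide. Its characteristic polynomial is $x^2f(x-1/x)$ for a monic quadratic $f\in\mathbf F_3[y]$.

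Hypothesis 2 excludes $f=(y\pm1)^2$, which leaves seven polynomials. In cases (a)–(c) below the characteristic polynomial is squarefree, so by Lang's theorem it determines the class of $g$.

Let $E_\pm/\mathbf Z_2$ be elliptic curves whose reductions have trace $\pm1$. They are ordinary. Each has a rational point of order $2$, which generates its connected $2$-torsion.

(a) *$f=y^2-1$.* Take $B=E_+\times E_-$.

(b) *$f=y(y\mp1)$.* Take the product of $E_\pm$ with the Tate curve of parameter $8$.

(c) *$f=y^2\pm y-1$.* The curve $y^2+(x^3+1)y=x^2+x$ has good reduction at $2$, and $(-1,0)$ is a Weierstrass point. It has $5$ points over $\mathbf F_2$ and $7$ over $\mathbf F_4$. So its Weil polynomial is $x^4+2x^3+3x^2+4x+4$, which is ordinary and gives $f=y^2-y-1$. Take its Jacobian, or the unramified quadratic twist of its Jacobian.

In these three cases the unit eigenvalues are visibly distinct.

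(d) *$f=y^2$ or $f=y^2+1$.* We first find a $g$-stable Lagrangian.

If $f=y^2+1$, choose $v\ne0$ with $g^2v=-v$. Then $\langle v,gv\rangle=-\langle gv,g^2v\rangle=-\langle v,gv\rangle$, so $v$ and $gv$ span one.

If $f=y^2$, the generalized eigenspaces for $\pm1$ are dual Lagrangians. An eigenline in the first and its annihilator in the second span one.

On the quotient by this Lagrangian, $g$ acts as the reduction of a matrix $\gamma\in\mathrm O_2(\mathbf Z)$. Here $\gamma$ is the rotation of order $4$ if $f=y^2+1$, and $\gamma=\mathrm{diag}(1,-1)$ if $f=y^2$.

Let $L=\mathbf Z^2$ carry the unramified Galois action given by $\gamma$. Let $\mathcal T$ be the torus of symmetric pairings $L\times L\to\mathbf G_m$. For $u\in\mathcal T(\mathbf Z_2)$, put $q(x,x')=2^{6\,x\cdot x'}u(x,x')$. Then
$$B=\operatorname{Hom}(L,\mathbf G_m)/q(L)$$
is a principally polarized abelian surface over $\mathbf Q_2$ [FC90, Chapter III]. It has toric reduction. Its unit eigenvalues are those of $\gamma$, which are distinct.

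The group $B[6]$ is the extension of $L/6$ by $\operatorname{Hom}(L,\mu_6)$ given by the Kummer class of $u$ in $H^1(\mathbf Q_2,\mathcal T[6])$. By Lang's theorem, every unramified class arises from some $u$. Now $\mathcal T[6]$ is the unipotent radical of the Siegel parabolic of $\mathrm{Sp}_4(\mathbf Z/6)$. So Frobenius can be made to act on $B[6]$ by any element of the Siegel parabolic that has the correct multiplier and lifts $\gamma$.

Modulo $3$, we choose $g$. Modulo $2$, the Siegel parabolic is the stabilizer in $S_6$ of the partition $\{12|34|56\}$. Its quotient $\mathrm{GL}_2(\mathbf F_2)=S_3$ permutes the three pairs. The image of $\gamma$ is trivial or a transposition, so it lifts to the identity or to a conjugate of $(13)(24)$. Either choice fixes an odd theta characteristic. ∎

### 5.3. Locally at 3

**Lemma 5.3.1.** *There is a point $B\in\mathcal P(\mathbf Q_3)$ with good ordinary reduction.*

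*Proof.* Let $\phi\in\mathrm{GL}_2(\mathbf F_3)$ be the arithmetic Frobenius on $A[3](\bar{\mathbf F}_3)$. We first find an ordinary principally polarized $B_0/\mathbf F_3$ with the same $\phi$ and with a rational odd theta characteristic.

If $\phi=\pm1$, take the square of an elliptic curve of trace $\mp2$. That curve has an even number of points, so it has a rational point of order $2$.

Otherwise $\phi$ is determined up to conjugacy by its trace $\tau$ and determinant $\delta$. Consider
$$y^2=f(x)=x^5+\tau x^4+c_3x^3-\delta x+c_0.$$
Its Hasse–Witt matrix is $\left(\begin{smallmatrix}0&-\delta\\1&\tau\end{smallmatrix}\right)$. So its Jacobian will do, provided that $f$ is squarefree.

The derivative $f'=-x^4+\tau x^3-\delta$ does not depend on $(c_3,c_0)$. It has at most two distinct roots in $\mathbf F_3$, and each of them excludes three pairs $(c_3,c_0)$. Each irreducible factor of higher degree excludes at most one pair. So at most seven of the nine pairs are excluded, and $B_0$ exists.

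We now lift $B_0$ using Serre–Tate coordinates [Kat81]. Put $\mathcal W=W(\bar{\mathbf F}_3)$ and $N=T_3B_0(\bar{\mathbf F}_3)$. Principally polarized lifts of $B_0$ to $\mathbf Z_3$ correspond to Galois-equivariant symmetric pairings
$$q:N\times N\to1+3\mathcal W.$$
The $3$-torsion of the lift, with its Weil pairing, is determined by $q$ modulo cubes. The same description applies to $A$, because its polarization has degree prime to $3$.

The logarithm identifies $1+3\mathcal W$ with $\mathcal W$. By Hilbert's Theorem 90, every equivariant symmetric pairing modulo $3$ lifts to an equivariant symmetric pairing. So we can choose $q$ congruent to the parameter of $A$ modulo cubes. ∎

### 5.4. Proof of Theorem A

*Step 1: the surface $B$.* At the real place, take the Jacobian of $y^2=f(x)$, where $f$ is a separable quintic with exactly one real root. All involutions of multiplier $-1$ in $\mathrm{GSp}_4(\mathbf F_3)$ are conjugate, so this gives a point of $\mathcal P(\mathbf R)$.

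The conditions in Lemmas 5.2.1 and 5.3.1 are open. Indeed, they can be read off from a prime-to-$p$ Tate module, which is locally constant in $p$-adic families [Kis99].

The full level $2$ cover of $\mathcal P$ is geometrically connected, with group $S_5$. Since $\mathcal P$ is rational, Hilbert irreducibility with weak approximation applies [Ser08, §§3.4–3.5]. It gives a point $B\in\mathcal P(\mathbf Q)$, close to our three local points, whose mod $2$ image is $S_5$. Complex conjugation has cycle type $(2,2)$.

This image does not preserve a decomposition of $B[2]$ into two planes. So $B$ is the Jacobian of a curve $y^2=f(x)$, with $f$ a quintic with Galois group $S_5$. Hence $\operatorname{End}(B_{\bar{\mathbf Q}})=\mathbf Z$ by [Zar00].

We also have $\operatorname{End}(A_{\bar{\mathbf Q}})=\mathbf Z$. Indeed, its reduction modulo $3$ is a Galois-stable subalgebra of $M_4(\mathbf F_3)$ of dimension at most $8$. The irreducible summands of $M_4(\mathbf F_3)$ have dimensions $1$, $5$ and $10$, and the sum of the first two is not a subalgebra.

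By Serre's theorem [Ser00], all the $p$-adic representations of $A$ and $B$ have Zariski dense image in $\mathrm{GSp}_4$. So $\rho_{B,2}\otimes\varepsilon^{-1}$ and $\rho_{A,3}\otimes\varepsilon^{-1}$ satisfy hypotheses 1 and 2 of Theorem B.

*Step 2: $B$ is modular.* The sign character of $S_5$ cuts out a real quadratic field. Over that field, $\bar\rho_{B,2}=\operatorname{Sym}^3\bar\varrho$, where $\bar\varrho$ has image $\mathrm{SL}_2(\mathbf F_4)\cong A_5$.

By Tate's lifting theorem, a twist of $\bar\varrho$ is the reduction of an icosahedral Artin representation. That representation is totally odd, since complex conjugations are nontrivial in $A_5$. It therefore comes from a Hilbert modular form of weight one [PS16b, Sas19].

After a solvable totally real base change preserving the residual image, the twisting character is trivial and the form is unramified above $2$. It is then ordinary, so it lies in a Hida family [Wil88]. Specialize to parallel weight $2$, and make a further base change to kill the nebentypus.

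The symmetric cube [KS02] of this form is a representation $\Pi_1$ as in Theorem 4.1.1. By that theorem, Theorem B and Corollary 3.3.1, $B$ is attached to a cuspidal representation $\sigma$ of weight $2$.

*Step 3: $A$ is modular.* By Corollary 3.3.1, we may take $\sigma$ unramified at $3$. Its Satake parameters there are ordinary, so it defines an ordinary $3$-adic Siegel cusp form.

Such forms make up a finite free module over the weight algebra, and their specializations in very regular weights are classical [Hid02, Pil12]. So $\sigma$ is congruent to an ordinary cuspidal representation of regular weight with trivial central character. Its transfer to $\mathrm{GL}_4$ is cuspidal, because $\bar\rho_{B,3}\cong\bar\rho_{A,3}$ is absolutely irreducible.

Theorem 4.1.1 now applies to $\rho_{A,3}\otimes\varepsilon^{-1}$. Theorem B and Corollary 3.3.1 give the required $\Pi$. The analytic properties of $L(s,\Pi)$ are due to Godement and Jacquet. ∎
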